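\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Prescribed large values of Dirichlet $L$-functions]
{Prescribed simultaneous large values of\\ Dirichlet $L$-functions in the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\frac12<\s<1$. We show that, for $T\le t\le 2T$, the logarithms of $r$ distinct
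Dirichlet $L$-functions at $\s+it$ come within $(\log T)^{1/2-\s}$ of \emph{every} point
of an explicit convex body in $\CC^r$ of size $(\log T)^{1-\s}/\log\log T$. In particular,
the theorem of Inoue and Li on simultaneous large values holds with any constant below
$3r^{-\s}$. The same body determines the joint large deviations in all directions. On the
line $\s=1$ we obtain a lower bound for the simultaneous extreme values which is sharp
under the Generalized Riemann Hypothesis.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statements of results}}

How large can an $L$-function be on a vertical line in the critical strip?
Fix $\frac12<\s<1$. Montgomery \cite{M} proved that $\log|\zeta(\s+it)|$ reaches the order
\begin{equation}\label{Mont}
\frac{(\log T)^{1-\s}}{(\log\log T)^{\s}}
\end{equation}
for $t\le T$, and conjectured that this is its maximal order. His proof, like the later
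one of Aistleitner \cite{A}, needs positive coefficients. For other $L$-functions,
Aistleitner and Pa\'nkowski \cite{AP} obtained the smaller order
\[
V_T:=\frac{(\log T)^{1-\s}}{\log\log T}.
\]
Mahatab, Pa\'nkowski and Vatwani \cite{MPV} found values of this order for several
$L$-functions at nearby points, and Inoue and Li \cite[Theorem 1]{IL} found them at a
common point. They proved that, for distinct primitive Dirichlet characters
$\bm\chi=(\chi_1,\dots,\chi_r)$, for $\bm\theta\in\RR^r$ and for large $T$,
\begin{equation}\label{ILthm}
\mathcal M_\s(T):=\max_{t\in[T,2T]}\min_{1\le j\le r}
\Re e^{-i\theta_j}\log L(\s+it,\chi_j)\ge c(\s,r)V_T
\end{equation}
with an unspecified $c(\s,r)>0$. Sourmelidis \cite{S} recently treated a wider class of
$L$-functions for $\theta_j\in\{0,\pi\}$, again with an unspecified constant. For the
critical line see \cite{HL,S}.

We first make \eqref{ILthm} explicit. Throughout, $\chi_1,\dots,\chi_r$ are distinct
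primitive characters, $q$ is the least common multiple of their moduli, and $\EE_u$ is the
average over $u\in(\ZZ/q\ZZ)^\times$. For $\bm v\in(\RR_{>0})^r$ put
\begin{equation}\label{defrho}
\rho_\s(\bm v):=\max_{\substack{\alpha_1,\dots,\alpha_r\ge0\\ \bm\alpha\ne\bm0}}
\frac{\alpha_1v_1+\dots+\alpha_rv_r}
{\big(\EE_u\big|\sum_{j}\alpha_je^{-i\theta_j}\chi_j(u)\big|^{1/\s}\big)^{\s}},
\qquad \rho_\s:=\rho_\s(1,\dots,1).
\end{equation}
For a finitely supported probability measure $\mu$ on $\ZZ_{\ge0}$ put
\[
\beta(\mu):=\sum_{k\ge0}\sqrt{\mu(k)\mu(k+1)},\qquad
g(\mu):=\sum_{k\ge1}\mu([0,k))\,\mu([k,\infty)).
\]
A \emph{profile} is a step function $x\mapsto\pi_x$ from $(0,\infty)$ to such measures
which has finitely many steps and equals the point mass $\delta_0$ near $0$ and near
$\infty$. We define
\[
\kappa(\s):=\sup\Big\{\int_0^\infty\beta(\pi_x)\frac{dx}{x^\s}\;:\;
\pi\text{ is a profile and }\int_0^\infty g(\pi_x)\,dx\le1\Big\}.
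\]
This number is finite, and Lemma \ref{Lkappa} shows that
\begin{equation}\label{kappa}
\kappa(\s)\ge\frac1{1-\s}\Big(\frac{\s}{4\s-2}\Big)^{\s}\ge3.
\end{equation}

\begin{theorem}\label{Textreme}
Let $\frac12<\s<1$ and $\bm\theta\in\RR^r$. As $T\to\infty$, we have
\[
\mathcal M_\s(T)\ge\Big(\frac{\kappa(\s)}{\rho_\s}+o(1)\Big)
\frac{(\log T)^{1-\s}}{\log\log T},
\]
and $r^{1/2}\le\rho_\s\le r^\s$. In particular, \eqref{ILthm} holds with any
$c(\s,r)<3r^{-\s}$.
\end{theorem}

\begin{remark}
We do not improve the order of magnitude $V_T$. The natural goal is the order
\eqref{Mont}, and we have not been able to reach it, even for one non-principal character.
\end{remark}

Theorem \ref{Textreme} follows from a stronger fact: the $r$ complex values can be
prescribed, with an additive error that tends to zero. Write
\[
\bm L_\s(t):=(\log L(\s+it,\chi_1),\dots,\log L(\s+it,\chi_r)).
\]
For $f:(\ZZ/q\ZZ)^\times\to\CC$ let $\|f\|_a=(\EE_u|f(u)|^a)^{1/a}$, and define a norm on
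$\CC^r$ by
\begin{equation}\label{defnorm}
\|\bm w\|_{\s,\bm\chi}:=\min\big\{\|f\|_{1/(1-\s)}\;:\;
\EE_uf(u)\chi_j(u)=w_j\text{ for }1\le j\le r\big\}.
\end{equation}
For $\s=1$ we use the maximum norm of $f$.

\begin{theorem}\label{Tprescribed}
Let $\frac12<\s<1$ and $0<c<\kappa(\s)$. There are $C$ and $T_0$, depending on
$\s,\bm\chi,c$, with the following property. If $T\ge T_0$ and $\bm W\in\CC^r$ satisfies
$\|\bm W\|_{\s,\bm\chi}\le cV_T$, then
\[
\max_{1\le j\le r}|\log L(\s+it,\chi_j)-W_j|\le(\log T)^{\frac12-\s}
\]
for a set of $t\in[T,2T]$ of measure at least $T\exp(-C\log T/\log\log T)$.
\end{theorem}

By Lemma \ref{Lnorm}, the hypothesis holds whenever
$(\sum_j|W_j|^{1/\s})^\s\le cV_T$, whatever the characters are.

The norm \eqref{defnorm} also gives the frequency of large values. Let $I_0$ be the
modified Bessel function, and let
\[
G(\s)=\int_0^\infty\frac{\log I_0(x)}{x^{1+1/\s}}\,dx,\qquad
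A(\s)=\Big(\frac{\s^{2\s}}{(1-\s)^{2\s-1}G(\s)^\s}\Big)^{\frac1{1-\s}}
\]
be the constants in the tail estimates of Hattori and Matsumoto \cite{HM} and Lamzouri
\cite{La} for the zeta-function.

\begin{theorem}\label{TLDP}
Let $\frac12<\s<1$, let $\mathcal B\subset\CC^r$ be a non-empty open set, and put
$\rho_{\mathcal B}=\inf_{\bm w\in\mathcal B}\|\bm w\|_{\s,\bm\chi}$. There is
$a=a(\s,\bm\chi,\mathcal B)>0$ such that, as $V\to\infty$ with $V\le aV_T$,
\begin{multline*}
\frac1T\meas\{t\in[T,2T]:\bm L_\s(t)\in V\mathcal B\}\\
=\exp\Big(-\big(A(\s)\rho_{\mathcal B}^{\frac1{1-\s}}+o(1)\big)
V^{\frac1{1-\s}}(\log V)^{\frac\s{1-\s}}\Big).
\end{multline*}
If $\mathcal B=\{\bm w:\Re e^{-i\theta_j}w_j>v_j\text{ for all }j\}$ with
$\bm v\in(\RR_{>0})^r$, then $\rho_{\mathcal B}=\rho_\s(\bm v)$.
\end{theorem}

\begin{remark}
Inoue and Li \cite[Theorem 4]{IL} proved the last case, with an explicit error term, for a
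parametrized family of vectors $\bm v$, and our proof of Theorem \ref{TLDP} rests on their
moment generating function. Independent values would give $(\sum v_j^{1/(1-\s)})^{1-\s}$
in place of $\rho_\s(\bm v)$. For $r\ge2$, Lemma \ref{Lnorm} gives
\[
\rho_\s(\bm v)\ge\Big(\sum_jv_j^2\Big)^{1/2}>\Big(\sum_jv_j^{\frac1{1-\s}}\Big)^{1-\s}.
\]
Hence the repulsion found in \cite[Theorems 3 and 5]{IL} for special $\bm v$ holds for
every $\bm v$.
\end{remark}

\begin{remark}
By Theorem \ref{TLDP}, simultaneous values of a given frequency are smaller than the values
of a single $L$-function by exactly the factor $\rho_\s$ of Theorem \ref{Textreme}. The
bound $\rho_\s\le r^\s$ is an equality when the characters form a group and the $\theta_j$
are equal, as one sees by taking $\bm\alpha=(1,\dots,1)$.
\end{remark}

Inoue and Li also asked for precise results on the line $\s=1$. For
$\theta_j\in\{0,\pi\}$, the order $\log\log\log T$ is obtained in \cite{S}. We find the
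constant.

\begin{theorem}\label{Tone}
Let $T$ be large. If $\|\bm W\|_{1,\bm\chi}\le\log\log\log T$, then
$\bm L_1(t)=\bm W+O_{\bm\chi}(1)$ for some $t\in[T,2T]$. Consequently
\[
\mathcal M_1(T)\ge\rho_1^{-1}\log\log\log T+O_{\bm\chi}(1).
\]
If the $L(s,\chi_j)$ satisfy the Riemann Hypothesis, then
$\|\bm L_1(t)\|_{1,\bm\chi}\le\log\log\log T+O_{\bm\chi}(1)$ on $[T,2T]$, and the last
display holds with equality.
\end{theorem}

We now describe the proof of Theorem \ref{Tprescribed}. We use the resonance method
\cite{So}, with a resonator whose squared coefficients form a product measure on smooth
integers. These integers may exceed $T$ by a fixed power, so two of them may be too close
to be separated by integration over $[T,2T]$. The long resonators of \cite{A,BS} deal with
such pairs by positivity, which we do not have. We remove the pairs in two steps. First,
only boundedly many typical integers lie in any short interval. This is Johnson's bound
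\cite{J} from coding theory, in the arithmetic form used by Lenstra \cite{Le}; compare
also \cite{Bo}. Second, after a few randomly chosen primes are discarded, almost every
integer is alone in its interval. A similar device selects one word from a short list in
list decoding \cite{Gu}. The phases of the resonator are then free. Finally, we resonate
the small primes so strongly that the variance of $\bm L_\s$ tends to zero.

\section{\textbf{Preliminaries}}

From now on $\frac12<\s\le1$ is fixed, $T$ is large, and
\[
\LL=\log T,\qquad N_T=\frac{\LL}{\log\LL},\qquad X=\LL^{10/(2\s-1)}.
\]
We write $\|\cdot\|$ for $\|\cdot\|_{\s,\bm\chi}$, and $v_p(n)$ for the exponent of the
prime $p$ in $n$. Logarithms of $L$-functions are defined by continuous variation from
$+\infty+it$. Put
\[
P_j(t)=\sum_{p^k\le X}\frac{\chi_j(p)^k}{kp^{k(\s+it)}}.
\]

\begin{lemma}\label{Lapprox}
There is $\delta=\delta(\s,\bm\chi)>0$ such that
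$|\log L(\s+it,\chi_j)-P_j(t)|\le1/\LL$ for all $j$ and all $t\in[T,2T]$ outside a set of
measure at most $T^{1-\delta}$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.3]{IL}, there are $A_1,\delta_1>0$ such that
\[
\frac1T\int_T^{2T}|\log L(\s+it,\chi_j)-P_j(t)|^{2k}dt
\le A_1^kk^{4k}T^{-\delta_1}+(A_1kX^{1-2\s})^k
\]
for every positive integer $k$ with $X^k\le T$. Take $k=\lfloor cN_T\rfloor$ with $c>0$
small. By Markov's inequality, the proportion of exceptional $t$ for each $j$ is at most
$\LL^{7k}T^{-\delta_1}+\LL^{-k}$, which is bounded by a negative power of $T$.
\end{proof}

For $\bm z\in\CC^r$ put $\bm z\cdot\bm w=\sum_jz_jw_j$ and
$\|\bm z\|_*=\|\sum_jz_j\chi_j\|_{1/\s}$.

\begin{lemma}\label{Lnorm}
The norms $\|\cdot\|$ and $\|\cdot\|_*$ are dual under the pairing
$\Re(\bm z\cdot\bm w)$. We have
\begin{gather}
\Big(\sum_j|w_j|^2\Big)^{1/2}\le\|\bm w\|\le\Big(\sum_j|w_j|^{1/\s}\Big)^\s,\label{HY}\\
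\rho_\s(\bm v)=\min\{\|\bm w\|:\Re e^{-i\theta_j}w_j\ge v_j\text{ for all }j\}.\label{dual}
\end{gather}
In particular, $(\sum v_j^2)^{1/2}\le\rho_\s(\bm v)\le(\sum v_j^{1/\s})^\s$.
\end{lemma}

\begin{proof}
The $\chi_j$ are orthonormal with respect to $\EE_u$. By the duality of $L^{1/(1-\s)}$ and
$L^{1/\s}$,
\[
\max_{\|\bm w\|\le1}\Re(\bm z\cdot\bm w)
=\max_{\|f\|_{1/(1-\s)}\le1}\Re\EE_uf(u)\sum_jz_j\chi_j(u)=\|\bm z\|_*.
\]
The first inequality in \eqref{HY} follows from Bessel's inequality, since
$\|f\|_2\le\|f\|_{1/(1-\s)}$. The second is the Hausdorff--Young inequality for
$f=\sum_jw_j\overline{\chi_j}$.

The functional $\Re(\bm z\cdot\bm w)$ is bounded below on the convex set in \eqref{dual}
exactly when $z_j=\alpha_je^{-i\theta_j}$ with all $\alpha_j\ge0$, and its minimum there is
$\sum\alpha_jv_j$. By the separation theorem, this set meets the ball $\|\bm w\|\le R$ if
and only if $\sum\alpha_jv_j\le R\|\bm z\|_*$ for all such $\bm z$. This proves
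\eqref{dual}.
\end{proof}

\begin{lemma}\label{Lkappa}
For $\frac12<\s<1$, the number $\kappa(\s)$ is finite and satisfies \eqref{kappa}.
\end{lemma}

\begin{proof}
If $a,a'\le\frac12$ are the masses of $\mu$ strictly above and strictly below a median,
then $\beta(\mu)\le\sqrt a+\sqrt{a'}$ and $g(\mu)\ge(a+a')/2$. Thus
$\beta\le\min(1,2\sqrt g)$, and finiteness follows from the Cauchy--Schwarz inequality.

For measures on $\{0,1\}$ we have $g=\beta^2$, and $\beta$ takes every value in
$[0,\frac12]$. Let $x_0=(4\s-2)/\s$ and $b(x)=\frac12\min(1,(x_0/x)^\s)$. Then
\[
\int_0^\infty b(x)^2dx=1,\qquad
\int_0^\infty b(x)\frac{dx}{x^\s}=\frac{x_0^{-\s}}{1-\s}.
\]
Approximating $b$ from below by step functions gives the first inequality in
\eqref{kappa}. The logarithm of $x_0^{-\s}/(1-\s)$ is convex in $\s$, and its derivative
vanishes at $\s=\frac23$, where its value is $\log3$.
\end{proof}

\section{\textbf{Smooth integers in short intervals}}

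Fix $B\ge1$ and $0<\e<\frac14$. In this section and the next, constants may depend on
$B,\e,\s,\bm\chi$. Put
\[
H=T^{1-\e},\qquad D_p=\lfloor B(\LL/p)^{1/2}\rfloor,\qquad M=\prod_pp^{D_p}.
\]
Thus $D_p=0$ for $p>B^2\LL$, and the number of divisors of $M$ satisfies
\begin{equation}\label{dM}
d(M)\le\exp\Big(\sum_pD_p\Big)\le\exp(O(N_T)).
\end{equation}
We call a family $(\mu_p)_p$ of probability measures \emph{admissible} if $\mu_p$ is
supported on $\{0,\dots,D_p\}$ for every prime $p$, and
\begin{equation}\label{adm}
\sum_pg(\mu_p)\log p\le(1-4\e)\LL.
\end{equation}
Fix such a family. It defines the probability measure $\mu(n)=\prod_p\mu_p(v_p(n))$ on the
divisors of $M$. For $n\mid M$ let
\[
\Delta(n)=\sum_p\sum_{k=1}^{D_p}\big(\bm1_{p^k\mid n}-\mu_p([k,\infty))\big)^2\log p,
\]
and call $n$ \emph{typical} if $\Delta(n)\le(1-3\e)\LL$.

We shall use the fact that, for positive integers $n,n'$,
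\begin{equation}\label{Liou}
0<\Big|\log\frac n{n'}\Big|\le\frac1H
\quad\Longrightarrow\quad
\sum_p|v_p(n)-v_p(n')|\log p\ge2\log H-1.
\end{equation}
Indeed, suppose that $n/n'=a/b>1$ in lowest terms. The sum equals $\log ab$, and
$1/a\le\log(a/b)\le1/H$. Hence $a\ge H$ and $\log b\ge\log a-1$.

\begin{lemma}\label{LJohnson}
The divisors of $M$ which are not typical have $\mu$-measure at most
$\exp(-c\LL/(\log\LL)^2)$ for some $c>0$. Any interval of length $1/H$ contains $\log n$
for at most $1/\e$ typical integers $n$.
\end{lemma}

\begin{proof}
Under $\mu$, the variable $\Delta$ has mean $\sum_pg(\mu_p)\log p$, and it is a sum over
$p$ of independent variables with values in $[0,D_p\log p]$. Since
$\sum_p(D_p\log p)^2\ll\LL(\log\LL)^2$, the first assertion follows from \eqref{adm} and
Hoeffding's inequality.

For $n\mid M$ let $\bm x(n)$ be the Euclidean vector with coordinates
\[
\big(\bm1_{p^k\mid n}-\mu_p([k,\infty))\big)\sqrt{\log p}\qquad(1\le k\le D_p).
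\]
Then $|\bm x(n)|^2=\Delta(n)$, and $|\bm x(n)-\bm x(n')|^2$ is the sum in \eqref{Liou}.
Suppose that $n_1,\dots,n_J$ are distinct typical integers whose logarithms lie in an
interval of length $1/H$. By \eqref{Liou},
\[
J(J-1)(1-2\e)\LL\le\sum_{i<i'}|\bm x(n_i)-\bm x(n_{i'})|^2
\le J\sum_i|\bm x(n_i)|^2\le J^2(1-3\e)\LL.
\]
It follows that $J\le1/\e$.
\end{proof}

For a set $S$ of primes, put $\mu_p^S=\delta_0$ if $p\in S$ and $\mu_p^S=\mu_p$ otherwise,
and let $\mu^S(n)=\prod_p\mu^S_p(v_p(n))$. Let $\ell=\lceil(\log\LL)^2\rceil$.

\begin{lemma}\label{Lsep}
There are a set $S$ of at most $\ell$ primes, all greater than $\LL/(6B)^2$, and a set
$\mathcal A$ of divisors of $M$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\mu^S(\mathcal A)\ge1-e^{-c\ell}$ for some constant $c>0$.
\item[(ii)] If $n,n'\in\mathcal A$ and $m,m'\le X$ are positive integers with
$nm\ne n'm'$, then $|\log(nm/n'm')|>1/H$.
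\end{enumerate}
\end{lemma}

\begin{proof}
Call two typical integers $n,n'$ \emph{neighbours} if $0<|\log(nm/n'm')|\le1/H$ for some
$m,m'\le X$. By Lemma \ref{LJohnson}, a typical integer has at most $2X^2/\e$ neighbours.
By \eqref{Liou}, neighbours satisfy
\[
\sum_p|v_p(n)-v_p(n')|\log p\ge2\log H-1-2\log X\ge\LL.
\]
The primes $p\le\LL/(6B)^2$ contribute at most $\sum D_p\log p\le(\frac13+o(1))\LL$ to this
sum. Each prime of the set $\mathcal P=\{p:\LL/(6B)^2<p\le B^2\LL\}$ contributes
$O(\log\LL)$, and $|\mathcal P|\ll N_T$. Hence $v_p(n)\ne v_p(n')$ for at least
$c_1|\mathcal P|$ primes of $\mathcal P$, where $c_1=c_1(B)>0$.

Let $S$ consist of $\ell$ independent uniform samples from $\mathcal P$. Call $n\mid M$
\emph{bad} if it is not typical, or if it has a neighbour $n'$ with $v_p(n')=v_p(n)$ for
all $p\in S$. The expected $\mu$-measure of the bad integers is at most
\[
\exp\big(-c\LL/(\log\LL)^2\big)+2\e^{-1}X^2e^{-c_1\ell}\le e^{-c_1\ell/2}.
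\]
Fix $S$ for which their measure is at most $e^{-c_1\ell/2}$. Write each divisor of $M$ as
$sn$, where $s$ is composed of primes of $S$ and $n$ has no prime factor in $S$. Under
$\mu$ the two factors are independent, and $n$ has law $\mu^S$. Therefore there is a value
$s_0$ of $s$ such that the set
\[
\mathcal A=\{n\mid M:\ n\text{ has no prime factor in }S\text{ and }s_0n\text{ is not bad}\}
\]
satisfies $\mu^S(\mathcal A)\ge1-e^{-c_1\ell/2}$. If (ii) failed, then $s_0n$ and $s_0n'$
would be neighbours with the same exponents on $S$, and so they would be bad.
\end{proof}

\section{\textbf{Resonance of Dirichlet polynomials}}

We keep the admissible family and the sets $S,\mathcal A$ of Lemma \ref{Lsep}. Let $Y_p$ be
independent random variables on the unit circle, with densities
$|\sum_k\mu_p^S(k)^{1/2}y^k|^2$ with respect to the uniform probability measure. Then
\[
\EE Y_p=\beta_p:=\beta(\mu_p^S).
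\]
Let $z(p)$ be arbitrary complex numbers of modulus one, which may be chosen after $S$ and
$\mathcal A$. Put $Z(p)=z(p)Y_p$, and extend $z$ and $Z$ to completely multiplicative
functions. Our resonator is
\[
R(t)=\sum_{n\in\mathcal A}\mu^S(n)^{1/2}\,\overline{z(n)}\,n^{-it}.
\]
By the Cauchy--Schwarz inequality, $|R(t)|^2\le(\sum_n\mu^S(n)^{1/2})^2\le d(M)$.

\begin{lemma}\label{Lmean}
There is $c>0$ such that, uniformly in $z$ and in positive integers $m,m'\le X$,
\[
\frac1T\int_T^{2T}|R(t)|^2\Big(\frac m{m'}\Big)^{-it}dt
=\EE\big[Z(m)\overline{Z(m')}\big]+O(e^{-c\ell}).
\]
\end{lemma}

\begin{proof}
Let $\mathcal X$ be completely multiplicative, with $\mathcal X(p)$ independent and
uniform on the unit circle. Let $R(\mathcal X)$ be obtained from $R(t)$ by replacing
$n^{-it}$ with $\mathcal X(n)$. On expanding the square, the terms with $nm=n'm'$ contribute
$\EE[|R(\mathcal X)|^2\mathcal X(m)\overline{\mathcal X(m')}]$. By Lemma \ref{Lsep}(ii) and
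\eqref{dM}, the other terms contribute $O(d(M)H/T)=O(T^{-\e/2})$.

Extending the sum in $R(\mathcal X)$ to all $n\mid M$ gives
\[
R_0=\prod_p\sum_k\mu_p^S(k)^{1/2}\big(\overline{z(p)}\mathcal X(p)\big)^k.
\]
We have $\EE|R_0|^2=1$ and $\EE|R_0-R(\mathcal X)|^2=1-\mu^S(\mathcal A)$. Hence
\[
\EE\big||R_0|^2-|R(\mathcal X)|^2\big|\le2(1-\mu^S(\mathcal A))^{1/2},
\]
which is acceptable by Lemma \ref{Lsep}(i). Finally, under the probability measure with
density $|R_0|^2$, the function $\mathcal X$ has the law of $Z$.
\end{proof}

For $D\ge0$ let $\nu_D$ be the probability measure on $\{0,\dots,D\}$ with the
Fej\'er--Korovkin weights
\[
\nu_D(k)=\frac2{D+2}\sin^2\frac{\pi(k+1)}{D+2}.
\]
Then $\beta(\nu_D)=\cos\frac\pi{D+2}$ and $g(\nu_D)\le D/4$. For a fixed $0<\eta\le1$ we
shall take
\begin{equation}\label{small}
\mu_p=\nu_{\lfloor(\LL/p)^{1/2}\rfloor}\qquad(p\le\eta\LL).
\end{equation}
By the prime number theorem, these primes satisfy
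\begin{equation}\label{smallcost}
\sum_{p\le\eta\LL}g(\mu_p)\log p\le\eta^{1/2}\LL.
\end{equation}
Put
\[
P_j(Z)=\sum_{p^k\le X}\frac{\chi_j(p)^kZ(p)^k}{kp^{k\s}},\qquad
\tau^2=\sum_p\frac{\min(1,p/\LL)}{p^{2\s}}.
\]
We have $\LL^{-1/2}\ll\tau=o(1)$, and $\tau\ll\LL^{1/2-\s}(\log\LL)^{-1/2}$ when $\s<1$.

\begin{proposition}\label{Pconc}
Suppose that the admissible family satisfies \eqref{small}. For every choice of the
$z(p)$, there is a set of $t\in[T,2T]$ of measure at least $T\exp(-CN_T)$ on which
\[
\log L(\s+it,\chi_j)=\EE P_j(Z)+O(\tau)\qquad(1\le j\le r).
\]
The constants depend only on $B,\e,\eta,\s,\bm\chi$.
\end{proposition}

\begin{proof}
The primes of $S$ are $\gg\LL$, so \eqref{small} gives $1-\beta_p\ll\min(1,p/\LL)$ for all
$p$. The contribution of the powers of $p$ to $P_j(Z)$ is a function of $Y_p$ with
Lipschitz constant at most $\sum_{k\ge1}p^{-k\s}\le4p^{-\s}$. Since
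$\EE|Y_p-1|^2=2(1-\beta_p)$, independence gives
\[
\EE|P_j(Z)-\EE P_j(Z)|^2\le32\sum_p\frac{1-\beta_p}{p^{2\s}}\ll\tau^2.
\]
The Dirichlet polynomial $P_j(t)-\EE P_j(Z)$ has length at most $X$, and the absolute
values of its coefficients have sum at most $2X$. Lemma \ref{Lmean} therefore gives
\[
\frac1T\int_T^{2T}|R(t)|^2\sum_j|P_j(t)-\EE P_j(Z)|^2dt\ll\tau^2+X^2e^{-c\ell}\ll\tau^2,
\]
and also $\frac1T\int_T^{2T}|R(t)|^2dt=1+o(1)$. By Markov's inequality, there is a set on
which the sum over $j$ is $O(\tau^2)$ and over which the integral of $|R|^2$ is at least
$T/2$. Its measure is at least $T/(2d(M))$. By \eqref{dM}, this is more than twice the
measure of the exceptional set of Lemma \ref{Lapprox}, which we remove.
\end{proof}

\section{\textbf{Value distribution of Dirichlet $L$-functions}}

\begin{proof}[Proof of Theorem \ref{Tprescribed}]
Choose $\gamma>0$ and a profile $\pi$ with
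\[
\int_0^\infty g(\pi_x)\,dx\le1,\qquad
\kappa_1:=\int_0^\infty\beta(\pi_x)\frac{dx}{x^\s}>c+3\gamma,
\]
and define $\e\in(0,\frac16)$ by $1-6\e=((c+3\gamma)/\kappa_1)^{1/(1-\s)}$. By
\eqref{defnorm}, there is $f$ with $\|f\|_{1/(1-\s)}\le c$ and
$\EE_uf(u)\chi_j(u)=W_j/V_T$ for all $j$. Let $h(u)$ be the integer multiple of $\gamma$
with
\[
|f(u)|+2\gamma\le h(u)<|f(u)|+3\gamma.
\]
The function $h$ belongs to a finite set independent of $T$ and $\bm W$, so all estimates
below are uniform in $\bm W$. Put $\lambda_u=(h(u)/\kappa_1)^{1/(1-\s)}$. By Minkowski's
inequality, $\EE_u\lambda_u\le1-6\e$.

Fix $\eta>0$ so small that $\eta^{1/2}\le\e$, that $2r\eta^{1-\s}\le(1-\s)\gamma$, and that
$\pi_{x/\lambda_u}=\delta_0$ for all $x\le\eta$ and all $u$. Define $\mu_p$ by
\eqref{small} for $p\le\eta\LL$, and by
\[
\mu_p=\pi_{p/(\lambda_u\LL)}\qquad(p>\eta\LL,\ p\equiv u\bmod q).
\]
By \eqref{smallcost} and the prime number theorem in arithmetic progressions,
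\[
\sum_pg(\mu_p)\log p\le(\e+\EE_u\lambda_u+o(1))\LL\le(1-4\e)\LL.
\]
Thus the family is admissible for a sufficiently large fixed $B$. Take $S$ from Lemma
\ref{Lsep}. Since $\sum_{p\in S}p^{-\s}=o(1)$, we find in the same way that
\begin{equation}\label{capacity}
\sum_{\substack{p>\eta\LL\\ p\equiv u\bmod q}}\frac{\beta_p}{p^\s}
=(\kappa_1\lambda_u^{1-\s}+o(1))\frac{V_T}{\phi(q)}=(h(u)+o(1))\frac{V_T}{\phi(q)}.
\end{equation}

It remains to choose the phases. Put $z(p)=1$ for $p\le\eta\LL$, and let $E_j$ be the
contribution of these primes and their powers to $\EE P_j(Z)$. Then
$|E_j|\le\sum_{p\le\eta\LL}p^{-\s}+O(1)\le\gamma V_T/r$. The function
$f_1=f-V_T^{-1}\sum_jE_j\overline{\chi_j}$ therefore satisfies
\[
|f_1(u)|\le h(u)-\gamma,\qquad V_T\,\EE_uf_1(u)\chi_j(u)=W_j-E_j.
\]
If we reverse the signs of the terms in \eqref{capacity} one at a time, the sum moves to
its negative in steps of size $O(\LL^{-\s})$. Hence we can choose
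$z(p)=\pm e^{i\arg f_1(u)}$ for these primes so that
\[
\sum_{\substack{p>\eta\LL\\ p\equiv u\bmod q}}\frac{\beta_pz(p)}{p^\s}
=f_1(u)\frac{V_T}{\phi(q)}+O(\LL^{-\s}).
\]
Multiply by $\chi_j(u)$ and sum over $u$. The higher powers of the primes $p>\eta\LL$
contribute $O(\LL^{1-2\s})$ to $P_j(Z)$, so
\[
\EE P_j(Z)=E_j+V_T\,\EE_uf_1(u)\chi_j(u)+O(\LL^{1-2\s})=W_j+O(\LL^{1-2\s}).
\]
Both $\LL^{1-2\s}$ and $\tau$ are $o(\LL^{1/2-\s})$, and the theorem follows from
Proposition \ref{Pconc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TLDP}]
Let $\bm P^*(t)$ have the coordinates $\sum_{p\le X}\chi_j(p)p^{-\s-it}$. We use two
results of \cite{IL}. By \cite[Lemma 3.1 and Proposition 2]{IL}, applied to the $2r$
sequences $\chi_j(p)$ and $i\chi_j(p)$, there are $b>0$ and a set
$\mathcal E\subset[T,2T]$, whose complement has measure at most $Te^{-bN_T}$, such that
\[
\frac1T\int_{\mathcal E}e^{\Re(\bm z\cdot\bm P^*(t))}dt
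=\prod_{p\le X}I_0\Big(p^{-\s}\Big|\sum_jz_j\chi_j(p)\Big|\Big)+O(e^{-bN_T})
\]
for all $\bm z\in\CC^r$ with $|\bm z|\le b\LL^\s$. By \cite[Lemma 4.1]{IL}, for $(u,q)=1$
and $x\to\infty$ with $x\le X^{2\s/3}$,
\[
\sum_{\substack{p\le X\\p\equiv u\bmod q}}\log I_0(xp^{-\s})
\sim\frac{G(\s)x^{1/\s}}{\phi(q)\log x}.
\]

Put $\Theta=V^{1/(1-\s)}(\log V)^{\s/(1-\s)}$ and $\bm Q=\bm P^*/V$. For $a\le1$ we have
$\Theta/V\le a^{\s/(1-\s)}\LL^\s$ and $\Theta\le a^{1/(1-\s)}N_T$. Given $K$, we may thus
choose $a$ so small that, for each fixed $\bm z$ with $|\bm z|\le K$,
\begin{equation}\label{mgf}
\frac1T\int_{\mathcal E}e^{\Theta\Re(\bm z\cdot\bm Q(t))}dt=e^{(F(\bm z)+o(1))\Theta},
\qquad F(\bm z)=\frac{1-\s}\s G(\s)\|\bm z\|_*^{1/\s}.
\end{equation}
Here the primes dividing $q$ contribute $O(\Theta/V)$ to the exponent. The function $F$ is
continuously differentiable because $1/\s>1$. By Lemma \ref{Lnorm} and a maximization in
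one variable,
\begin{equation}\label{Legendre}
\max_{\bm z}\big(\Re(\bm z\cdot\bm w)-F(\bm z)\big)=A(\s)\|\bm w\|^{1/(1-\s)}.
\end{equation}
Choose $K$ so that the maximizers have $|\bm z|\le K-1$ whenever
$\|\bm w\|\le\rho_{\mathcal B}+1$. By Lemma \ref{Lapprox}, we have $t\in\mathcal E$ and
$\bm L_\s(t)/V=\bm Q(t)+o(1)$ for all but a proportion $2e^{-bN_T}$ of $[T,2T]$. This
proportion is negligible if $a$ is small. We finish as in the proof of the
G\"artner--Ellis theorem \cite[Section 2.3]{DZ}.

For the upper bound we may assume $\rho_{\mathcal B}>0$. Let $0<\rho'<\rho_{\mathcal B}$.
By compactness, finitely many half-spaces $\Re(\bm z\cdot\bm w)\ge\rho'$ with
$\|\bm z\|_*=1$ cover the set $\|\bm w\|\ge(\rho'+\rho_{\mathcal B})/2$. Apply Markov's
inequality and \eqref{mgf} with the optimal multiple of $\bm z$. This shows that the
$t\in\mathcal E$ with $\bm Q(t)$ in a given half-space have measure at most
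$T\exp(-(A(\s)(\rho')^{1/(1-\s)}+o(1))\Theta)$. Now let $\rho'\to\rho_{\mathcal B}$.

For the lower bound take $\bm w_0\in\mathcal B$ with $\|\bm w_0\|\le\rho_{\mathcal B}+1$,
and let $\bm z_0$ be a maximizer in \eqref{Legendre} for $\bm w_0$. Give $\mathcal E$ the
probability measure with density proportional to $e^{\Theta\Re(\bm z_0\cdot\bm Q(t))}$.
For a unit vector $\bm e$, for $\gamma>0$ and for $0<h<1$, the probability that
$\Re(\bm e\cdot(\bm Q-\bm w_0))\ge\gamma$ is at most
\[
\exp\Big(\big(F(\bm z_0+h\bm e)-F(\bm z_0)-h\Re(\bm e\cdot\bm w_0)-h\gamma+o(1)\big)
\Theta\Big).
\]
The derivative of $F$ at $\bm z_0$ in the direction $\bm e$ is $\Re(\bm e\cdot\bm w_0)$,
so this tends to zero when $h$ is small and fixed. Hence $\bm Q=\bm w_0+O(\gamma)$ with
probability $1-o(1)$. By \eqref{mgf} and \eqref{Legendre}, the Lebesgue measure of this
event is at least
\[
T\exp\big(-(A(\s)\|\bm w_0\|^{1/(1-\s)}+O(\gamma)+o(1))\Theta\big).
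\]
Since $\mathcal B$ is open, we may let $\gamma\to0$ and then
$\|\bm w_0\|\to\rho_{\mathcal B}$. The last assertion of the theorem follows from
\eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tone}]
Take $\s=1$, $\eta=\frac14$, $B=1$ and $\e=\frac18$. Define $\mu_p$ by \eqref{small} for
$p\le\eta\LL$, and put $\mu_p=\delta_0$ otherwise. This family is admissible by
\eqref{smallcost}. Since $1-\beta_p\ll p/\LL$, Mertens' theorem in arithmetic progressions
gives
\[
\sum_{p\equiv u\bmod q}\frac{\beta_p}p=\frac{\log\log\LL}{\phi(q)}+O(1)\qquad((u,q)=1).
\]
Write $W_j=\EE_uf(u)\chi_j(u)$ with $|f(u)|\le\log\log\LL$. Choosing signs as in the proof
of Theorem \ref{Tprescribed}, we arrange that
$\sum_{p\equiv u}\beta_pz(p)/p=f(u)/\phi(q)+O(1)$ for each $u$. Then
$\EE P_j(Z)=W_j+O(1)$, and Proposition \ref{Pconc} gives the first assertion. The lower
bound for $\mathcal M_1(T)$ follows from \eqref{dual}.

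Under the Riemann Hypothesis for $L(s,\chi_j)$, Littlewood's classical approximation (see
\cite[Section 13.2]{MV}) states that
\[
\log L(1+it,\chi_j)=\sum_{p\le\LL^2}\frac{\chi_j(p)}{p^{1+it}}+O(1)\qquad(T\le t\le2T).
\]
Taking $f(u)=\phi(q)\sum_{p\le\LL^2,\,p\equiv u}p^{-1-it}$ in \eqref{defnorm}, we obtain
$\|\bm L_1(t)\|\le\log\log\LL+O(1)$. By \eqref{dual}, this implies
$\rho_1\mathcal M_1(T)\le\log\log\LL+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Textreme}]
By \eqref{dual}, there is $\bm w$ with $\|\bm w\|=\rho_\s$ and
$\Re e^{-i\theta_j}w_j\ge1$ for all $j$. For $0<c<\kappa(\s)$, Theorem \ref{Tprescribed}
with $\bm W=cV_T\bm w/\rho_\s$ gives $\mathcal M_\s(T)\ge cV_T/\rho_\s-\LL^{1/2-\s}$. Now
let $c\to\kappa(\s)$. The remaining assertions follow from Lemmas \ref{Lnorm} and
\ref{Lkappa}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function
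along vertical lines}, Math. Ann. \textbf{365} (2016), 473--496.

\bibitem{AP} C. Aistleitner and {\L}. Pa\'nkowski, \emph{Large values of $L$-functions from
the Selberg class}, J. Math. Anal. Appl. \textbf{446} (2017), 345--364.

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme
values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017), 1685--1701.

\bibitem{Bo} D. Boneh, \emph{Finding smooth integers in short intervals using CRT decoding},
J. Comput. System Sci. \textbf{64} (2002), 768--784.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications},
2nd ed., Springer, 1998.

\bibitem{Gu} V. Guruswami, \emph{List decoding with side information}, Proc. 18th IEEE
Conference on Computational Complexity, 2003.

\bibitem{HM} T. Hattori and K. Matsumoto, \emph{A limit theorem for Bohr--Jessen's
probability measures of the Riemann zeta-function}, J. Reine Angew. Math. \textbf{507}
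(1999), 219--232.

\bibitem{HL} W. Heap and J. Li, \emph{Simultaneous extreme values of zeta and
$L$-functions}, arXiv:2306.07777.

\bibitem{IL} S. Inoue and J. Li, \emph{Simultaneous large values and dependence of Dirichlet
$L$-functions in the critical strip}, arXiv:2211.15165.

\bibitem{J} S. M. Johnson, \emph{A new upper bound for error-correcting codes}, IRE Trans.
Inform. Theory \textbf{8} (1962), 203--207.

\bibitem{La} Y. Lamzouri, \emph{On the distribution of extreme values of zeta and
$L$-functions in the strip $1/2<\sigma<1$}, Int. Math. Res. Not. (2011), 5449--5503.

\bibitem{Le} H. W. Lenstra, Jr., \emph{Divisors in residue classes}, Math. Comp.
\textbf{42} (1984), 331--340.

\bibitem{MPV} K. Mahatab, {\L}. Pa\'nkowski and A. Vatwani, \emph{Joint extreme values of
$L$-functions}, arXiv:2001.09274.

\bibitem{M} H. L. Montgomery, \emph{Extreme values of the Riemann zeta function}, Comment.
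Math. Helv. \textbf{52} (1977), 511--518.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I.
Classical Theory}, Cambridge University Press, 2007.

\bibitem{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann.
\textbf{342} (2008), 467--486.

\bibitem{S} A. Sourmelidis, \emph{Joint extreme values of $L$-functions on and off the
critical line}, arXiv:2605.03665.

\end{thebibliography}

\end{document}
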